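\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\todd}{Todd}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ideal}{ideal}
\DeclareMathOperator{\interior}{int}

\title{Box splines, Todd operators, and division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $z$ be an interior lattice point of the zonotope of a totally unimodular
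list of vectors. Lenz proved that the $z$-shifted Todd operator turns the box
spline into a continuous function that equals $\delta_z$ on the lattice, and
that the projection of this operator to the central $\Pcal$-space lies in the
internal $\Pcal$-space. We give a short, self-contained proof. All three
assertions come from one observation: when the Todd operator is divided by the
product of the vectors in a cocircuit, the top coefficient of the remainder
vanishes.
\end{abstract}
\maketitle

\section{Introduction}

A box spline records the volumes of parallel slices of a cube. Todd operators
convert such volumes into numbers of lattice points, as in the formula of
Khovanskii and Pukhlikov \cite{KP}. Building on work of Dahmen and Micchelli
\cite{DM}, De Concini, Procesi, and Vergne \cite{DPV} derived that formula from
a deconvolution formula for the box spline. Lenz \cite{Lenz} connected the
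deconvolution formula with the zonotopal algebra of Holtz and Ron \cite{HR}: a
suitably shifted Todd operator can be replaced by a polynomial in the internal
$\Pcal$-space.

In this paper we prove Lenz's theorem by comparing two neighbouring polynomial
pieces of the box spline. We use the rule for differentiating a box spline, the
fact that its translates sum to one, and Cauchy's integral formula. The proof
needs no deletion-contraction, no interpolation theorem, and no basis or
dimension formula for a zonotopal space.

\medskip
Our notation follows \cite{Lenz}. Let $\Lambda$ be a lattice in a real vector
space $U$ of dimension $d\ge1$, with Lebesgue measure scaled so that $\Lambda$
has covolume one. Throughout, $X=(x_1,\dots,x_N)\subseteq\Lambda$ is a list that
spans $U$ and is \emph{totally unimodular}: each basis of $U$ contained in $X$
generates $\Lambda$. The map $(t_i)\mapsto\sum_i t_ix_i$ sends the cube
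$[0,1]^N$ onto the \emph{zonotope} $Z(X)$, and it sends the uniform measure on
the cube to the \emph{box spline} $B_X$. We identify $B_X$ with its density,
which is the normalised volume of the fibres. The measure $B_Y$ is defined in
the same way for any sublist $Y$, spanning or not.

A basis $s_1,\dots,s_d$ of $\Lambda$ identifies $\sym(U)$ with
$\R[s_1,\dots,s_d]$ and its completion with $\R[[s_1,\dots,s_d]]$. Letting
$x\in U$ act as the directional derivative $D_x$, we obtain from each polynomial
$f$ an operator $f(D)$ on distributions. A power series acts on polynomials, and
hence piece by piece on piecewise polynomial functions.

For $Y\subseteq X$ put $p_Y:=\prod_{x\in Y}x\in\sym(U)$. A \emph{cocircuit} is a
minimal sublist whose complement does not span $U$. We consider the
\begin{align*}
 \text{\emph{central $\Pcal$-space} }\ \Pcal(X)
   &:=\spa\{p_Y : X\setminus Y\text{ spans }U\},\\
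 \text{the \emph{internal $\Pcal$-space} }\ \Pcal_-(X)
   &:=\bigcap_{x\in X}\Pcal(X\setminus x),\\
 \text{and the \emph{cocircuit ideal} }\ \Jcal(X)
   &:=\ideal\{p_C : C\text{ a cocircuit}\}.
\end{align*}
There is a graded decomposition $\sym(U)=\Pcal(X)\oplus\Jcal(X)$; see \cite{DR}
or Lemma~\ref{lem:central} below. As $\Pcal(X)$ has finite dimension, the
projection $\psi_X$ onto $\Pcal(X)$ extends degree by degree to power series.
For $z\in\Lambda$, the shifted \emph{Todd operator} and its projection are
\[
 \todd(X,z):=e^{-z}\prod_{x\in X}\frac{x}{1-e^{-x}}
 \qquad\text{and}\qquad f_z:=\psi_X(\todd(X,z)).
\]
A zero vector contributes the factor $1$. We write $\delta_z\colon\Lambda\to\R$
for the indicator function of $\{z\}$.

\begin{Theorem}[Main Theorem, Lenz \cite{Lenz}]\label{thm:main}
Suppose that $X\subseteq\Lambda$ is totally unimodular and spans $U$, and that
$z\in\Lambda\cap\interior Z(X)$. Then
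\begin{enumerate}
 \item[(i)] $\todd(X,z)(D)B_X$ has a continuous extension to $U$, which equals
 $f_z(D)B_X$,
 \item[(ii)] the restriction of this function to $\Lambda$ is $\delta_z$, and
 \item[(iii)] $f_z\in\Pcal_-(X)$.
\end{enumerate}
\end{Theorem}

Here is the idea. Suppose that $m$ vectors of $X$ are transverse to a wall
between two pieces of $B_X$. The two pieces agree on the wall together with
their derivatives up to order $m-2$. Modulo $\Jcal(X)$, the Todd operator has
order at most $m-2$ in the transverse direction, so it creates no jump. This
gives (i). For (ii), we cross walls until we have left the support of $B_X$.
Finally, (iii) follows from (i) by differentiating once more.

\begin{Remark}
The proof in \cite{Lenz} is a deletion-contraction argument. It relies on the
solution of the Holtz--Ron interpolation conjecture \cite{LenzInt}, the dual
bases constructed in \cite{LenzFwd}, an exact sequence of $\Pcal$-spaces
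\cite{AP}, and the formula for $\dim\Pcal(X)$ in \cite{HR}. The analytic
assertions (i) and (ii) can also be extracted from \cite{DPV}, where
deconvolution is deduced from the interpolation theorem for the discrete
Dahmen--Micchelli space. Vergne \cite{Vergne} proved a more general
deconvolution formula by Poisson summation. We use none of these results. The
existence part of the Holtz--Ron conjecture therefore becomes a consequence of
Theorem~\ref{thm:main}: the operator $\sum_z a_zf_z\in\Pcal_-(X)$ produces
prescribed values $a_z$ at the interior lattice points.
\end{Remark}

\begin{Remark}
Several ideas below come from earlier work. The closest are the residue
computation of Vergne in the appendix of \cite{Lenz}, which is the case $d=1$ of
Lemma~\ref{lem:division}, and the wall-crossing formulae of Boysal and Vergne
\cite{BV}, which involve a residue of the same kind in a variable transverse to
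the wall. For vector partition functions, it is well known that neighbouring
pieces agree near a wall \cite{SV}. Lenz characterised $\Pcal_-(X)$ by
continuity, first as a corollary of Theorem~\ref{thm:main} and later by means of
\cite{BV}; see \cite{LenzArith}. Our Lemma~\ref{lem:internal} is one half of
that characterisation, with a direct proof. Lemmas~\ref{lem:central}
and~\ref{lem:smooth} belong to classical box spline theory (compare
\cite{BDR,BHR,DR}). The contribution of this paper is to prove the statement
about walls by a division, with no formula for the jump, and to deduce the whole
theorem from it.
\end{Remark}

\subsection*{Organisation of the article}
Section~\ref{sec:alcoves} introduces alcoves and states a version of (ii) for a
single piece of $B_X$. Section~\ref{sec:examples} has two examples. In
Section~\ref{sec:zonotopal} we relate the $\Pcal$-spaces to the smoothness of
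$B_X$, and in Section~\ref{sec:proofs} we prove the theorems.

\section{Alcoves, derivatives, and the extended Main Theorem}
\label{sec:alcoves}

\subsection{Walls and alcoves}
A linear hyperplane $H$ is \emph{admissible} if it is spanned by vectors of $X$.
Its translates $\mu+H$ with $\mu\in\Lambda$ are called \emph{walls}. The walls
form a locally finite arrangement, whose open regions are the \emph{alcoves}.
Two alcoves are \emph{adjacent across} a wall $W$ if their closures have a
common facet in $W$. By following a generic line segment, one sees:
\begin{enumerate}
 \item[(A)] Two alcoves that meet a convex open set $O$ are joined by a finite
 chain of alcoves in which consecutive members are adjacent across a wall that
 meets~$O$.
\end{enumerate}

\subsection{Differentiating the box spline}
Put $\nabla_xF:=F-F(\cdot-x)$. The fundamental theorem of calculus gives
$D_xB_X=\nabla_xB_{X\setminus x}$ as distributions, and by iteration
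\begin{equation}\label{eq:diff}
 p_Y(D)B_X=\Bigl(\prod_{x\in Y}\nabla_x\Bigr)B_{X\setminus Y}
 \qquad\text{for }Y\subseteq X.
\end{equation}
We say that a distribution \emph{is a function} if it is given by a locally
integrable function. We need three standard facts (see \cite{BHR}).
\begin{enumerate}
 \item[(B1)] $\sum_{\mu\in\Lambda}B_X(\cdot+\mu)=1$ almost everywhere.
 \item[(B2)] If $f\in\Pcal(X)$, then $f(D)B_X$ is a function.
 \item[(B3)] If $f\in\Jcal(X)$, then $f(D)B_X$ vanishes on every alcove.
\end{enumerate}
Indeed, the box spline of a lattice basis is the indicator function of a
fundamental domain. The box spline of a spanning sublist of $X$ arises from such
a function by convolution with a probability measure. This gives (B1) and, with
\eqref{eq:diff}, also (B2). If $Y$ is a cocircuit, the right-hand side of
\eqref{eq:diff} is supported on walls, which gives (B3).

The ideal $\Jcal(X)$ contains all homogeneous polynomials of large degree. So by
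(B3), $B_X$ agrees with a polynomial $b_\cfrak$ on each alcove $\cfrak$. Define
the polynomial
\[
 q_\cfrak:=\todd(X,0)(D)\,b_\cfrak .
\]
By (B3) and Taylor's formula, for all $z\in\Lambda$ and $u\in U$,
\begin{equation}\label{eq:shift}
 f_z(D)b_\cfrak(u)=\todd(X,z)(D)b_\cfrak(u)=q_\cfrak(u-z).
\end{equation}

\begin{Theorem}\label{thm:local}
Let $\lambda\in\Lambda$. Then $q_\cfrak(\lambda)=\delta_0(\lambda)$ for every
alcove $\cfrak$ that meets $\lambda+Z(X)$.
\end{Theorem}

This is a form of the deconvolution formula of \cite{DPV,Vergne}. The freedom in
the choice of $\cfrak$ is familiar from the de Boor--Fix functionals for
univariate $B$-splines \cite{BF}. Theorem~\ref{thm:local} also contains the
extension to boundary points given in \cite{Lenz}. For this, suppose that $w$
lies on no wall, $u,z\in\Lambda$, and $z+w\in Z(X)$. The alcove $\cfrak$ that
contains $u+w$ meets $(u-z)+Z(X)$, so \eqref{eq:shift} equals $\delta_z(u)$.

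\section{Examples}\label{sec:examples}

\begin{Example}
Let $X=(1,1,1)$, so that $\Jcal(X)$ is generated by $s^3$. In the expansion
$\todd(X,1)=1+\frac s2+0\cdot s^2+\cdots$, the top term of the remainder modulo
$s^3$ is missing. On the alcoves $(0,1)$, $(1,2)$, and $(2,3)$, the polynomials
$q_\cfrak$ are
\[
 \tfrac12(u+1)(u+2),\qquad 1-u^2,\qquad\text{and}\qquad\tfrac12(u-1)(u-2).
\]
All three take the value $1$ at $0$. The last two alcoves meet $1+Z(X)=[1,4]$.
Their polynomials vanish at $1$, as does the zero polynomial that belongs to
$(3,4)$.
\end{Example}

\begin{Example}
Let $X=((1,0),(0,1),(1,1))$, $z=(1,1)$, and $\tau(t):=t/(1-e^{-t})$. The series
$\tau(s_1)\tau(s_2)-\tau(s_1+s_2)$ vanishes on both axes, so
\[
 \todd(X,z)=\tau(s_1)\tau(s_2)\tau(-s_1-s_2)
 \equiv\tau(s_1+s_2)\tau(-s_1-s_2)\pmod{s_1s_2}.
\]
The right-hand side differentiates only in the direction $(1,1)$. Since
$s_1s_2\in\Jcal(X)$ and $B_X$ is continuous, $\todd(X,z)(D)B_X$ has no jump
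across walls with this direction.
\end{Example}

\section{Zonotopal algebra}\label{sec:zonotopal}

In this section we show that membership in the two $\Pcal$-spaces can be tested
on the box spline.

\begin{Lemma}\label{lem:central}
We have $\sym(U)=\Pcal(X)\oplus\Jcal(X)$. A polynomial $f$ lies in $\Pcal(X)$ if
and only if $f(D)B_X$ is a function.
\end{Lemma}

\begin{proof}
The space $\Pcal(X)+\Jcal(X)$ contains every $p_Y$, because either
$X\setminus Y$ spans $U$ or $Y$ contains a cocircuit. In the first case, for any
$u\in U$, the product $up_Y$ is a linear combination of the $p_{Y\cup x}$ with
$x\in X\setminus Y$. Hence $\Pcal(X)+\Jcal(X)$ is an ideal. It contains $1$, so
it equals $\sym(U)$.

Suppose that $h\in\Jcal(X)$ and that $h(D)B_X$ is a function. This function is
zero by (B3). The Fourier transform of $B_X$ does not vanish near the origin, so
$h=0$. Together with (B2), this shows that the sum is direct, and that $f(D)B_X$
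is a function exactly when the component of $f$ in $\Jcal(X)$ is zero.
\end{proof}

\begin{Lemma}\label{lem:internal}
Let $f\in\Pcal(X)$ be such that $f(D)B_X$ is continuous. If $x\in X$ and
$X\setminus x$ spans $U$, then $f\in\Pcal(X\setminus x)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:central} for the list $X\setminus x$, we must show that
$E:=f(D)B_{X\setminus x}$ is a function. If $x=0$, then $E=f(D)B_X$, so let
$x\ne0$. The function $f(D)B_X$ is continuous, piecewise polynomial, and
compactly supported, hence Lipschitz. Therefore $\nabla_xE=D_xf(D)B_X$ is a
function. Since $E$ has compact support, it is the locally finite telescoping
sum $\sum_{n\ge0}(\nabla_xE)(\cdot-nx)$. So $E$ is a function too.
\end{proof}

\section{Proofs}\label{sec:proofs}

We first study the walls parallel to a fixed admissible hyperplane $H$. Let
$C:=X\setminus H$ be the corresponding cocircuit and let $m:=|C|$. Choose the
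basis $s_1,\dots,s_d$ from $X$ so that $s_2,\dots,s_d$ span $H$, and let
$\eta\colon U\to\R$ be the first coordinate. By total unimodularity,
$\eta(\Lambda)=\Z$ and $\eta(x)=\pm1$ for all $x\in C$. If the value $\pm1$
occurs $m_\pm$ times, then $\eta(Z(X))=[-m_-,m_+]$. So if $z\in\Lambda$ and
$z+H$ meets $\interior Z(X)$, then
\begin{equation}\label{eq:strip}
 -m_-<\eta(z)<m_+,\qquad\text{and in particular }m\ge2.
\end{equation}

\begin{Lemma}\label{lem:smooth}
Let $\cfrak$ and $\cfrak'$ be adjacent across $W=\mu+H$, and put
$t:=\eta-\eta(\mu)$. Then $t^{m-1}$ divides $b_\cfrak-b_{\cfrak'}$.
\end{Lemma}

\begin{proof}
Suppose that $b_\cfrak-b_{\cfrak'}=t^rg$ for a polynomial $g$ and
$0\le r\le m-2$. It suffices to show that $t$ divides $g$. Choose
$Y\subseteq C$ with $|Y|=r$, and choose $x\in C\setminus Y$. As $Y\cup x\ne C$,
both $p_Y$ and $xp_Y$ lie in $\Pcal(X)$. By (B2), $F:=p_Y(D)B_X$ and $D_xF$ are
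functions. Since $x\notin H$, a jump of $F$ between $\cfrak$ and $\cfrak'$ would
contribute to $D_xF$ a non-zero measure supported on $W$. So there is no jump,
and the polynomial $p_Y(D)(t^rg)$ vanishes on $W$. On $W$ it equals $\pm r!\,g$.
\end{proof}

\begin{Lemma}\label{lem:division}
Suppose that $z\in\Lambda$ and that $z+H$ meets $\interior Z(X)$. Then
\[
 \todd(X,z)=p_C\,Q+R
\]
for power series $Q$ and $R$ such that $R$ has degree at most $m-2$ in $s_1$.
\end{Lemma}

\begin{proof}
Write $s=s_1$ and $y=(s_2,\dots,s_d)$, and view each $u\in U$ as the linear
function $u(s,y)=\eta(u)s+u(0,y)$ on $\CC\times\CC^{d-1}$. Let $y$ be so small
that $|x(0,y)|<1$ for all $x\in X$. Then $\todd(X,z)$ is holomorphic for
$|\operatorname{Im}s|<2\pi-1$, and $p_C\ne0$ for $|s|\ge1$. Put
\[
 G:=\frac{\todd(X,z)}{p_C}
   =e^{-z}\prod_{x\in C}\frac1{1-e^{-x}}\prod_{x\in X\cap H}\frac{x}{1-e^{-x}}.
\]
The last product does not depend on $s$. Let $\Gamma$ be the positively oriented
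boundary of the rectangle with vertices $\pm L\pm\pi i$, where $L\ge1$. For
$|s|<1$, Cauchy's formula for the function $p_CG$ gives $\todd(X,z)=p_CQ+R$ with
\[
 Q:=\frac1{2\pi i}\oint_\Gamma\frac{G(\zeta,y)}{\zeta-s}\,\di\zeta,
 \qquad
 R:=\frac1{2\pi i}\oint_\Gamma
   \frac{p_C(\zeta,y)-p_C(s,y)}{\zeta-s}\,G(\zeta,y)\,\di\zeta .
\]
Both are holomorphic near $(s,y)=0$. Their Taylor coefficients are real, as
$\Gamma$ is symmetric about the real axis. The fraction in $R$ is a polynomial
of degree $m-1$ in $s$ with leading coefficient $\pm1$. It therefore remains to
show that
\[
 \oint_\Gamma G(\zeta,y)\,\di\zeta=0 .
\]
This integral does not depend on $L$. The horizontal sides cancel, because $G$
has period $2\pi i$ in $\zeta$. As $L\to\infty$, the integrand is
$O(e^{-(m_-+\eta(z))L})$ on the right side and $O(e^{-(m_+-\eta(z))L})$ on the
left side. Both bounds tend to zero by~\eqref{eq:strip}.
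\end{proof}

\begin{Proposition}\label{prop:wall}
Let $\cfrak$ and $\cfrak'$ be adjacent across $W=\mu+H$. If $z\in\Lambda$ and
$z+H$ meets $\interior Z(X)$, then $q_\cfrak(u-z)=q_{\cfrak'}(u-z)$ for all
$u\in W$.
\end{Proposition}

\begin{proof}
By (B3), $p_C(D)$ annihilates $b_\cfrak$ and $b_{\cfrak'}$. So \eqref{eq:shift}
and the two lemmas give
\[
 (q_\cfrak-q_{\cfrak'})(\cdot-z)=R(D)(b_\cfrak-b_{\cfrak'})=R(D)(t^{m-1}g)
\]
for some polynomial $g$. Derivatives along $H$ commute with multiplication by
$t$, and each term of $R$ differentiates at most $m-2$ times along $s_1$. Hence
the right-hand side is divisible by $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
An alcove meets $\lambda+Z(X)$ if and only if it meets the convex open set
$O:=\lambda+\interior Z(X)$. If a wall $\mu+H$ meets $O$, then
Proposition~\ref{prop:wall} applies with $z=\mu-\lambda$ and $u=\mu$. It shows
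that $q_\cfrak(\lambda)$ is unchanged when we cross this wall. By (A),
$q_\cfrak(\lambda)$ has the same value $v(\lambda)$ for all alcoves that
meet~$O$.

Let $\lambda\ne0$. As $Z(X)$ is compact, it does not contain $\lambda+Z(X)$, so
the open set $O\setminus Z(X)$ is non-empty. An alcove $\cfrak$ that meets this
set has $b_\cfrak=0$. Thus $v(\lambda)=0$.

Now let $\cfrak$ meet $Z(X)$. By (B1), we have the identity of polynomials
$\sum_{\mu\in\Lambda}b_{\cfrak+\mu}(\cdot+\mu)=1$, in which only finitely many
terms are non-zero. Apply $\todd(X,0)(D)$, whose constant term is $1$, and
evaluate at the origin. Since $\cfrak+\mu$ meets $\mu+Z(X)$, we get
\[
 1=\sum_{\mu\in\Lambda}q_{\cfrak+\mu}(\mu)=\sum_{\mu\in\Lambda}v(\mu)=v(0).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Main Theorem)]
As $z\in\interior Z(X)$, Proposition~\ref{prop:wall} applies to every wall.

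(i) Given $u\in U$, choose an open ball around $u$ that meets only walls through
$u$. By (A) and Proposition~\ref{prop:wall}, the number $F(u):=q_\cfrak(u-z)$ is
the same for all alcoves $\cfrak$ whose closure contains $u$. The function $F$
is polynomial on each closed alcove, and the closed alcoves form a locally
finite cover of $U$. So $F$ is continuous. By \eqref{eq:shift}, it agrees on
every alcove with $\todd(X,z)(D)B_X$ and with $f_z(D)B_X$. By (B2), the equality
$F=f_z(D)B_X$ also holds in the sense of distributions.

(ii) Let $u\in\Lambda$ lie in the closure of $\cfrak$. The set $(u-z)+Z(X)$ is a
neighbourhood of $u$, so it meets $\cfrak$. Theorem~\ref{thm:local} gives
$F(u)=q_\cfrak(u-z)=\delta_z(u)$.

(iii) By \eqref{eq:strip}, every cocircuit has at least two elements, so
$X\setminus x$ spans $U$ for each $x\in X$. By (i) and Lemma~\ref{lem:internal},
$f_z$ lies in every $\Pcal(X\setminus x)$, that is, $f_z\in\Pcal_-(X)$.
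\end{proof}

\end{document}
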